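\documentclass[letterpaper,12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{theo_sec}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]

\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\REV}{\mathit{REV}}
\newcommand{\DREV}{\mathit{DREV}}
\newcommand{\AREV}{\mathit{AREV}}
\newcommand{\BAY}{\mathit{REV}_{\mathrm{Bayesian}}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\Wel}{\mathit{Wel}}
\newcommand{\ag}{\mathrm{ag}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}

\title{\Large Tight Revenue Bounds for Affine Maximizer Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Affine maximizers, the weighted and boosted versions of the VCG auction, are a standard search space in automated mechanism design. We determine how much revenue can be lost by confining the search to them, in combinatorial auctions with $n$ independent bidders. First, there are distributions on which a deterministic dominant-strategy mechanism earns $(1-o(1))\ln n$ times as much as every affine maximizer, whatever its weights, boosts and lotteries. The loss can be $\Omega(\log n)$ for subadditive bidders and $\Omega(\sqrt{\log n})$ for XOS bidders. Second, all three bounds are tight, the first including its leading constant, and the matching guarantees hold even against the optimal Bayesian revenue. Third, for additive bidders the best affine maximizer is always within a factor $3.15$ of the optimal Bayesian revenue. The guarantees do not depend on the range of the values, and they allow any correlation among the values that one bidder has for different items.
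\end{abstract}

\newpage

\section{Introduction}

A seller offers $k$ items to $n$ bidders, whose valuations for bundles are drawn independently from known distributions. She wants a mechanism in which truthful bidding is a dominant strategy and whose expected revenue is as large as possible. No usable description of all such mechanisms is available. A common response is to fix a family that is truthful by construction and to optimize within it.

The classical family is that of \emph{affine maximizer auctions} (AMAs). An AMA gives each bidder a weight and each outcome a boost, picks the outcome with the largest weighted and boosted welfare, and charges VCG-style payments. Roberts \cite{Roberts} showed that on unrestricted domains these are essentially the only deterministic truthful mechanisms, and Lavi, Mu'alem and Nisan \cite{LMN} proved a partial analogue for combinatorial auctions. Likhodedov and Sandholm \cite{LS04,LS05,SL15} proposed searching this family for high revenue. Recent work adds lotteries and carries out the search by gradient descent \cite{CSD,Duan,Sun}. What the restriction costs has remained unclear. The guarantees of \cite{LS05} cover additive bidders and unlimited supply, and they deteriorate as the range of possible values grows. Curry, Sandholm and Dickerson \cite{CSD} leave open whether and when lottery AMAs can represent an optimal auction. The basic quantitative question is this: for independent bidders, does the best AMA always earn a constant fraction of the optimal revenue?

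We show that it does not, and we find the worst-case ratio. First, the ratio between the optimal dominant-strategy revenue and the best AMA revenue can be $(1-o(1))\ln n$. It can be $\Omega(\log n)$ for subadditive bidders and $\Omega(\sqrt{\log n})$ for XOS bidders. In each case the better mechanism is deterministic, while the AMA may use arbitrary lotteries. Second, we prove matching upper bounds, using only AMAs with equal weights. Third, for additive bidders, the most common setting in the experiments cited above, the ratio is at most $3.15$.

The lower bounds come from an effect that we call \emph{steering}. A dominant-strategy mechanism can let the other bids decide which bundles are offered to bidder $i$, and give $i$ no say in the matter. An AMA cannot do so: if changing the outcome costs another bidder very little and helps $i$ a lot, the AMA makes the change. In our instances, a seller who serves many bidders must let each of them fix many low-stakes details of everyone's bundles. Control over any one detail that belongs to someone else lets a bidder escape price discrimination.

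{\it Related Work:} The negative result closest to ours is due to Sun, Xia, Chu and Deng \cite{Sun}. For one item and \emph{correlated} bidders, they show that deterministic AMAs can be arbitrarily far from optimal and that lottery AMAs with finite range can be strictly suboptimal. We know of no earlier unbounded gap for independent bidders. Limits on the expressiveness of AMAs have also motivated richer architectures \cite{GemNet}. Jehiel, Meyer-ter-Vehn and Moldovanu \cite{JMM} study the revenue of boosted VCG auctions, Hartline and Roughgarden \cite{HR} analyze VCG with reserves for single-parameter bidders, and Balcan, Sandholm and Vitercik \cite{BSV} bound the sample complexity of AMAs. Lower bounds for VCG-based mechanisms such as \cite{DN,QW} concern welfare under limited communication, whereas ours assume no limit on computation or communication. Constant-factor revenue guarantees for other classes of mechanisms are known when the items are independent \cite{BILW,Yao15,CDW,CZ}. Gaps between Bayesian and dominant-strategy revenue, studied for instance in \cite{Yao17,Yin}, are a different matter: both sides of our separations are dominant-strategy mechanisms.

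Our upper bounds combine several known devices. Integrating over a common scale factor on prices is used in \cite{LS05,BBM,CTT}. The split into high and low types is a form of the core--tail decomposition \cite{LY,BILW}. Discounting a menu to keep a buyer at an expensive entry goes back to \cite{CHK}, and we use it together with the deletion of cheap entries, as in Yao \cite{Yao15}. The additive case also uses an estimate from \cite{Yao15}, and the XOS case uses tentative bundles as in Feige \cite{Feige}. The lower bounds use equal-revenue values spread over many scales, a familiar tool from Hart and Nisan \cite{HN}. All proofs are given in full.

\section{Preliminaries}

\subsection{Basic Concepts}

A \emph{valuation} is a monotone function $v:2^{[k]}\to[0,\infty)$ with $v(\emptyset)=0$. It is \emph{additive} if $v(S)=\sum_{j\in S}v^j$, \emph{XOS} if it is a pointwise maximum of additive valuations, and \emph{subadditive} if $v(S\cup S')\le v(S)+v(S')$ for all $S,S'$. Each of these classes contains the one before it. An \emph{allocation} $A=(A_1,\dots,A_n)$ consists of disjoint bundles, and a \emph{lottery} $x$ is a distribution over allocations. We write $v_i(x)$ for the expectation of $v_i(A_i)$, and we use the same notation for a distribution over single bundles.

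The profile $v=(v_1,\dots,v_n)$ is drawn from $\F=\F_1\times\cdots\times\F_n$. Throughout, $\F_i$ has a finite support $\T_i$; none of our bounds depends on its size. Nothing is assumed about how one bidder's values for different items are related.

A \emph{mechanism} maps a reported profile to a lottery and to payments $s_1,\dots,s_n$. A bidder's utility is her expected value minus her payment. The mechanism is \emph{dominant-strategy incentive compatible} (DSIC) if a truthful report maximizes utility against any reports of the others, and \emph{dominant-strategy individually rational} (DSIR) if a truthful report always gives nonnegative utility. We require these two properties for all valuations, inside the support or not. The Bayesian versions, BIC and BIR, are required only for valuations and reports in $\T_i$, and only in expectation over truthful reports of the others. Let $\REV(\F)$ be the supremum of expected revenue over DSIC-DSIR mechanisms, $\DREV(\F)$ the supremum over the deterministic ones, and $\BAY(\F)$ the supremum over BIC-BIR mechanisms.

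Take a BIC-BIR mechanism. For $t\in\T_i$, let $y_i(t)$ be the distribution of bidder $i$'s bundle and $p_i(t)$ her expected payment, when she reports $t$ and the others are truthful. Let $y_i^j(t)$ be the probability that the bundle contains item $j$, and put $\bar u_i(t)=t(y_i(t))-p_i(t)$. The definitions and the independence of the bidders give two properties.

\vskip 5pt
\noindent\textbf{Property P1.} $\bar u_i(t)\ge \max\{0,\ t(y_i(t'))-p_i(t')\}$ for all $t,t'\in\T_i$.

\vskip 5pt
\noindent\textbf{Property P2.} $\sum_i E[y_i^j(v_i)]\le 1$ for every item $j$.

\vskip 5pt
\noindent We may also assume that $p_i(t)\ge0$ for all $t$. If $\min_t p_i(t)=-\delta<0$, then $\bar u_i\ge\delta$ by P1, so adding $\delta$ to all payments of $i$ preserves BIC and BIR and raises the revenue.

\subsection{Affine Maximizers and Fee Systems}

\begin{defi}
An \textbf{affine maximizer auction} consists of a set $X$ of outcomes, each carrying a lottery, weights $w_1,\dots,w_n>0$, and a boost $\lambda:X\to\mathbb{R}$, such that
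\[ W(v)=\max_{x\in X}\Big\{\sum_i w_iv_i(x)+\lambda(x)\Big\} \]
is attained for every profile $v$. It selects a maximizer $x(v)$, with any tie-breaking rule, and charges
\begin{equation}\label{eq:pay}
s_i(v)=v_i(x(v))-u_i(v),\qquad\text{where}\quad u_i(v)=\frac{W(v)-W(0,v_{-i})}{w_i}.
\end{equation}
Let $\AREV(\F)$ be the supremum of expected revenue over all AMAs.
\end{defi}

For finite $X$ this is the lottery AMA of \cite{CSD,Duan,Sun}. Every AMA is DSIC and DSIR, and satisfies $s_i(v)\ge0$ and $0\le u_i(v)\le v_i([k])$. Hence both $\AREV(\F)$ and $\DREV(\F)$ are at most $\REV(\F)$, which is at most $\BAY(\F)$. All our positive results use AMAs of the following kind.

\begin{defi}
A \textbf{fee system} is a finite set $X$ of outcomes, with fees $c_i(x)\ge0$, in which any bidder can be removed. That is, for each $x$ and $i$ there is an outcome $x^{-i}$ in which $i$ has fee $0$, while every other bidder has the same fee as in $x$ and, whatever her valuation, at least the same value. For $\theta>0$, let $M_\theta$ be the AMA on $X$ with unit weights and boost $-\theta\sum_ic_i(x)$. We write $W_\theta$ and $x_\theta$ for its objective value and its outcome.
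\end{defi}

\begin{lemm}\label{lem:fee}
For any fee system:\\
(a) in $M_\theta$, bidder $i$ pays at least $\theta c_i(x_\theta(v))$;\\
(b) if $0<\theta<\theta'$, then $W_\theta(v)\ge W_{\theta'}(v)$ for all $v$, and
\[ E[W_\theta(v)-W_{\theta'}(v)]\le \AREV(\F)\ln(\theta'/\theta). \]
\end{lemm}
\noindent\textbf{Proof.} Let $x=x_\theta(v)$. The outcome $x^{-i}$ shows that $W_\theta(0,v_{-i})\ge W_\theta(v)-v_i(x)+\theta c_i(x)$, which is (a) by Eq.~\ref{eq:pay}. For (b), the function $z\mapsto W_z(v)$ is a maximum of finitely many affine functions. At all but finitely many $z$ its derivative is $-\sum_ic_i(x_z(v))\le 0$. By (a), $E[\sum_ic_i(x_z(v))]\le\AREV(\F)/z$. Integrating from $\theta$ to $\theta'$ gives (b). \qed

\begin{lemm}\label{lem:basic}
(a) $T\cdot\Pr\{\max_iv_i([k])>T\}\le\AREV(\F)$ for every $T>0$.\\
(b) For additive bidders, let $r_j=\max_{z\ge0}z\Pr\{\max_iv_i^j\ge z\}$. Then $\sum_jr_j\le\AREV(\F)$.
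\end{lemm}
\noindent\textbf{Proof.} For (a), let the outcomes give either nothing to anyone, or all items to one bidder at fee $1$. Then $M_T$ makes a sale whenever $\max_iv_i([k])>T$. For (b), let $z_j$ attain $r_j$, allow all allocations, and put $c_i(A)=\sum_{j\in A_i}z_j$. For $\theta<1$, the auction $M_\theta$ sells item $j$ whenever $\max_iv_i^j\ge z_j>0$. In both cases apply Lemma~\ref{lem:fee}(a), and in the second let $\theta\to1$. \qed

\section{Main Results}

We begin with the separations. The first shows that affine maximizers have no constant guarantee, even against deterministic mechanisms.

\begin{theo}\label{thm:general}
For all large $n$ there is a distribution $\F$ with $n$ independent bidders and at most $n^{14}$ items such that
\[ \DREV(\F)\ \ge\ \big(\ln n-2\ln\ln n-O(1)\big)\,\AREV(\F)>0. \]
With the factor halved, the same holds for a distribution over subadditive valuations.
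\end{theo}

The gap remains unbounded for XOS valuations.

\begin{theo}\label{thm:xos}
For every $n\ge2^{16}$ there is a distribution $\F$ with $n$ independent XOS bidders such that
$\DREV(\F)\ge\frac1{105}\sqrt{\lfloor\log_2n\rfloor}\ \AREV(\F)>0$.
\end{theo}

Both theorems apply to random mixtures of AMAs, since a mixture earns an average of AMA revenues. They also apply to the correlation-aware AMAs of \cite{Sun}, which charge bidder $i$ an extra amount depending only on $v_{-i}$. Our distributions give positive probability to the zero valuation, so individual rationality prevents the extra charge from being positive.

The next theorem shows that the separations are as large as they can be.

\begin{theo}\label{thm:upper}
Let $m=\min\{n,k\}$. For every $\F$ with independent bidders:\\
(a) $\BAY(\F)\le\big(\ln m+\ln(\ln m+2)+10\big)\,\AREV(\F)$;\\
(b) if all valuations are XOS, then $\BAY(\F)\le20\sqrt{1+\ln m}\ \AREV(\F)$.
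\end{theo}

For additive bidders the dependence on $n$ and $k$ disappears.

\begin{theo}\label{thm:additive}
If the bidders are independent and additive, then $\BAY(\F)\le3.15\,\AREV(\F)$.
\end{theo}

The proofs of Theorems \ref{thm:upper} and \ref{thm:additive} use only the auctions $M_\theta$ of fee systems. Unequal weights therefore do not improve the worst-case rates, which we now collect.

\vskip 6pt
\noindent\textbf{Corollary.} With $n$ independent bidders, the supremum of $\REV(\F)/\AREV(\F)$ is
\begin{center}
\begin{tabular}{ll}
$\ln n\pm O(\ln\ln n)$ & for general valuations,\\
$\Theta(\log n)$ & for subadditive valuations,\\
$\Theta(\sqrt{\log n})$ & for XOS valuations,\\
at most $3.15$ & for additive valuations.
\end{tabular}
\end{center}
The same holds with $\DREV$ or $\BAY$ in place of $\REV$.
\vskip 6pt

In terms of the number of items, the first two ratios are $\Theta(\log k)$. The instance in Theorem~\ref{thm:xos} has a very large number of items, so for XOS bidders we claim tightness in $n$ only. For subclasses such as submodular or unit-demand valuations, Theorem~\ref{thm:upper}(b) applies, but we do not determine the ratio.

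Section 4 contains the main argument behind the separations, and Section 5 derives Theorems \ref{thm:general} and \ref{thm:xos} from it. Theorems \ref{thm:upper} and \ref{thm:additive} are proved in Sections 6 and 7. Two elementary estimates are deferred to the Appendix.

\section{The Effect of Steering}

In this section we define a family of distributions, bound the revenue of every AMA on it, and give a deterministic mechanism for it.

\subsection{Keys and Valuations}

Fix $n\ge2$, an integer $L\ge1$, and reals $\gamma\in(1,2]$ and $\eta\in(0,1]$. Put
\[ d=n^2,\qquad q=n^4,\qquad a_0=0,\qquad a_\ell=\gamma^\ell\quad(\ell\ge1). \]
Bidder $i$ owns a set $I_i$ of $d$ \emph{issues}, and $I$ is the disjoint union of the $I_i$. A \emph{label} is a vector $\omega\in\Omega=[q]^I$, which settles every issue. A \emph{slot} is a pair $\sigma=(g,r)$ with $0\le g\le L$ and $1\le r\le\nu_g$, where $g$ is called its \emph{grade}. The numbers $\nu_g\ge1$ are parameters, with $\nu_0=n$.

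\begin{defi}
A \textbf{key system} assigns to each slot $\sigma$ and label $\omega$ a bundle $K(\sigma,\omega)$, called a key, and a valuation $h_{\sigma,\omega}$ with values in $[0,1]$, such that:
\begin{itemize}
\item[(K1)] keys with the same label and different slots are disjoint;
\item[(K2)] $h_{\sigma,\omega}(K(\sigma,\omega))=1$, and $h_{\sigma',\omega'}(K(\sigma,\omega))\le1-\eta$ whenever $(\sigma',\omega')\ne(\sigma,\omega)$.
\end{itemize}
Consider disjoint bundles $B_1,\dots,B_r$, slots $\sigma_1,\dots,\sigma_r$ of grades $g_1,\dots,g_r\ge1$, and pairwise distinct labels $\omega_1,\dots,\omega_r$, such that $h_{\sigma_t,\omega_t}(B_t)>1-\eta$ for all $t$. The \textbf{width} $D$ of the system is the maximum of $\sum_ta_{g_t}$ over all such families.
\end{defi}

Thus $h_{\sigma,\omega}(S)$ measures how much of a key the bundle $S$ holds, and $D$ measures how much can be handed out if no two bidders share a label.

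A \emph{type} of bidder $i$ is a pair $(\ell,b)$, with a \emph{level} $\ell\ge0$ and a vector $b\in\Omega$. The entries of $b$ on $I_i$ form her \emph{signal}, and the other entries are her \emph{wildcards}. For a label $\omega$, let $\ag_i(b,\omega)$ be the number of issues $e\in I_i$ with $\omega_e=b_e$. We say that $\omega$ \emph{hits} the type if $\omega_e=b_e$ for some $e\notin I_i$. A pair $(\sigma,\omega)$ is \emph{admissible} for the type if $\sigma$ has grade $\ell$ or $\omega$ hits the type. The valuation of the type is
\begin{equation}\label{eq:val}
v_i(S)=a_\ell\cdot\max\Big\{(1-\eta)\,\one[S\ne\emptyset],\ \max_{(\sigma,\omega)\ \text{admissible}}\frac{\ag_i(b,\omega)}{d}\,h_{\sigma,\omega}(S)\Big\}.
\end{equation}
So a bidder wants a key whose label agrees with her signal. The key must be of her own grade, unless the label matches one of her wildcards.

\begin{defi}\label{def:F}
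The distribution $\F$ of a key system is generated as follows. Independently for each bidder, the level is $\ell\in\{1,\dots,L\}$ with probability $\pi_\ell=(\gamma-1)/a_\ell$, and is $0$ with the remaining probability $\gamma^{-L}$. The vector $b$ is uniform on $\Omega$ and independent of the level.
\end{defi}

Note that $\sum_{\ell=1}^L\pi_\ell a_\ell=(\gamma-1)L$.

\subsection{An Upper Bound for Affine Maximizers}

\begin{theo_sec}\label{thm:steer}\emph{[Steering Theorem]}\ The distribution of a key system of width $D$ satisfies
\[ \AREV(\F)\ \le\ \gamma n+\frac{2\gamma\eta D}{\gamma-1}+2L. \]
\end{theo_sec}

Fix an AMA. Order the bidders by nonincreasing weight, breaking ties arbitrarily, and say that $j$ \emph{follows} $i$ if $j$ comes later in this order. Then $w_j\le w_i$.

Consider a type profile $\tau=((\ell_j,b^j))_{j}$, with valuations $v$, and an allocation $A$. Call bidder $j$ \emph{keyed} if $v_j(A_j)>(1-\eta)a_{\ell_j}$. For each keyed $j$ choose an admissible pair $(\sigma_j,\omega_j)$ that attains the maximum in Eq.~\ref{eq:val}, by a fixed rule depending only on $(\tau,A)$. Put $d_j=\ag_j(b^j,\omega_j)$. A keyed bidder has $\ell_j\ge1$ and $A_j\neq\emptyset$, and
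\begin{equation}\label{eq:keyed}
v_j(A_j)\le a_{\ell_j}d_j/d,\qquad h_{\sigma_j,\omega_j}(A_j)>1-\eta .
\end{equation}
Call a keyed bidder $j$ \emph{regular} if $\sigma_j$ has grade $\ell_j$. For a regular bidder $i$, let $N_i$ be the sum of $d_j$ over the regular bidders $j$ who follow $i$ and have $\omega_j=\omega_i$. This counts the issues through which $i$ can steer. Define
\[ Z_i=\eta\,a_{\ell_i}\,\frac{d_i}{d}\Big(1-\frac1d\Big)^{N_i}\quad\text{if $i$ is regular},\qquad Z_i=0\quad\text{otherwise}. \]

\begin{lemm}\label{lem:Z}
For every $\tau$ and $A$, $\ \sum_iZ_i\le2\eta D$.
\end{lemm}
\noindent\textbf{Proof.} Group the regular bidders by their labels. Within one group, $\sum_id_i(1-1/d)^{N_i}\le2d$; this is shown in Note 1 of the Appendix. So the group contributes at most $2\eta a^*$, where $a^*$ is the largest $a_{\ell_i}$ in it. Pick from each group a bidder attaining $a^*$. These bidders hold disjoint bundles and have distinct labels, and their grades equal their levels. By Eq.~\ref{eq:keyed} and the definition of width, their values $a^*$ add up to at most $D$. \qed

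\vskip 6pt
Now fix a bidder $i$. For $1\le\ell\le L+1$, let $E_\ell$ denote expectation when $i$'s level is set to $\ell$, everything else in $\tau$ is drawn as in Definition~\ref{def:F}, and $A$ is drawn from the lottery $x(v)$. Level $L+1$ does not occur under $\F$, but Eq.~\ref{eq:val} and the AMA are both defined for it. Put
\[ U_\ell=E_\ell[u_i(v)],\qquad V_\ell=E_\ell[v_i(A_i)],\qquad z_\ell=E_\ell[Z_i]. \]
The next lemma is the heart of the proof. It says that level $\ell+1$ can imitate level $\ell$, although the two want keys of different grades.

\begin{lemm}\label{lem:imitate}
For $1\le\ell\le L$,
\[ U_{\ell+1}\ \ge\ U_\ell+(\gamma-1)V_\ell-\gamma z_\ell-\frac{\gamma a_\ell}{d}-\frac{n(\gamma-1)L}{d}. \]
\end{lemm}
\noindent\textbf{Proof.} Draw $(\tau,A)$ as in $E_\ell$, and write $x=x(v)$. Independently, form a set $J$ by including with probability $1/d$, independently, each issue owned by a bidder who follows $i$. Obtain a profile $\tau'$ from $\tau$ by two changes:
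\begin{itemize}
\item[(i)] raise the level of $i$ to $\ell+1$;
\item[(ii)] for each $e\in J$, with owner $j$, exchange the wildcard $b^i_e$ and the signal entry $b^j_e$.
\end{itemize}
Let $v'$ be the valuations of $\tau'$. For fixed $J$, step (ii) permutes independent uniform variables. Hence $\tau'$ is distributed as in $E_{\ell+1}$, and $v'_{-i}$ has the same distribution as $v_{-i}$. By Eq.~\ref{eq:pay},
\[ w_i(U_{\ell+1}-U_\ell)=E[W(v')-W(v)]. \]
The outcome $x$ is optimal at $v$ and is available at $v'$. Therefore
\begin{equation}\label{eq:swap}
U_{\ell+1}-U_\ell\ \ge\ \sum_{j=1}^n\frac{w_j}{w_i}\,E[v'_j(A_j)-v_j(A_j)].
\end{equation}
We bound the terms for $j\ne i$ and for $j=i$ in turn.

\vskip 4pt
\noindent\textbf{Step 1.} A bidder $j\ne i$ who does not follow $i$ has $v_j'=v_j$. If $j$ follows $i$, then her level and wildcards are unchanged, so the same pairs are admissible for her. Her signal changes in at most $|J\cap I_j|$ entries. Thus $v'_j(A_j)\ge v_j(A_j)-a_{\ell_j}|J\cap I_j|/d$. We have $E|J\cap I_j|=1$, $E[a_{\ell_j}]=(\gamma-1)L$ and $w_j\le w_i$. So the terms with $j\ne i$ in Eq.~\ref{eq:swap} add up to at least $-n(\gamma-1)L/d$.

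\vskip 4pt
\noindent\textbf{Step 2.} Fix $(\tau,A)$. We claim that, in expectation over $J$,
\begin{equation}\label{eq:own}
E_J[v'_i(A_i)]\ \ge\ \gamma\big(v_i(A_i)-Z_i-a_\ell/d\big).
\end{equation}
If $i$ is not keyed, then $v_i(A_i)=(1-\eta)a_\ell\one[A_i\ne\emptyset]$, and so $v_i'(A_i)\ge\gamma v_i(A_i)$.

Suppose $i$ is keyed. Her signal is the same in $\tau'$ as in $\tau$. If $\omega_i$ hits her new type, then $(\sigma_i,\omega_i)$ is admissible for that type, and again $v'_i(A_i)\ge\gamma v_i(A_i)$. If it does not, we still have $v_i'(A_i)\ge\gamma(1-\eta)a_\ell$. By Eq.~\ref{eq:keyed} and $d_i\le d$,
\[ \gamma v_i(A_i)-v'_i(A_i)\le\gamma a_\ell\big(d_i/d-(1-\eta)\big)\le\gamma\eta a_\ell\,d_i/d . \]
It remains to bound the probability that $\omega_i$ does not hit the new type.

If $i$ is not regular, then $\omega_i$ hits her old type at some issue $e$. This hit survives unless $e\in J$, so the probability is at most $1/d$.

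If $i$ is regular, there are $N_i$ issues $e$, each owned by a bidder $j$ who follows $i$, at which $\omega_i$ takes the value $b^j_e$. If any one of them lies in $J$, then $b^j_e$ becomes a wildcard of $i$, and $\omega_i$ hits the new type. So the probability is at most $(1-1/d)^{N_i}$.

This proves Eq.~\ref{eq:own}. Hence the term $j=i$ in Eq.~\ref{eq:swap} is at least $(\gamma-1)V_\ell-\gamma z_\ell-\gamma a_\ell/d$. Together with Step 1, this proves the lemma. \qed

\vskip 6pt
We can now finish the proof of Theorem~\ref{thm:steer}. At level $\ell$, bidder $i$ pays $S_\ell=V_\ell-U_\ell$ in expectation, and at level $0$ she pays nothing. Lemma~\ref{lem:imitate} can be rewritten as
\[ (\gamma-1)S_\ell\le U_{\ell+1}-\gamma U_\ell+\gamma z_\ell+\frac{\gamma a_\ell}{d}+\frac{n(\gamma-1)L}{d}. \]
Dividing by $a_\ell$ gives
\[ \pi_\ell S_\ell\le\gamma\Big(\frac{U_{\ell+1}}{a_{\ell+1}}-\frac{U_\ell}{a_\ell}\Big)+\frac{\gamma}{\gamma-1}\pi_\ell z_\ell+\frac\gamma d+\frac{nL}{d}\pi_\ell . \]
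Sum over $1\le\ell\le L$. The first term telescopes to at most $\gamma$, because $U_1\ge0$ and $U_{L+1}\le a_{L+1}$. Thus
\[ E[s_i(v)]\le\gamma+\frac{\gamma}{\gamma-1}E[Z_i]+\frac{(n+2)L}{d}. \]
Here $E[Z_i]$ is taken under the original distribution of $(\tau,A)$, which is the same for all $i$. We may therefore sum over $i$ and apply Lemma~\ref{lem:Z}. Since $n(n+2)\le2d$, Theorem~\ref{thm:steer} follows. \qed

\subsection{A Deterministic Mechanism}

Call a valuation of bidder $i$ \emph{standard} if it lies in $\T_i$. By (K2), a type $(\ell,b)$ values the keys as follows:
\begin{equation}\label{eq:keyval}
v_i(K(\sigma,\omega))=a_\ell\cdot\max\Big\{1-\eta,\ \frac{\ag_i(b,\omega)}{d}\,\one[(\sigma,\omega)\text{ is admissible}]\Big\}.
\end{equation}
A nonzero standard valuation therefore determines its level, since $v_i([k])=a_\ell$. It also determines its signal, since a key of grade $\ell$ is worth $a_\ell$ exactly when the label agrees with the signal on all of $I_i$. In this subsection the zero valuation is assigned level $0$ and the signal $(1,\dots,1)$.

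\vskip 8pt
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\noindent\textbf{\emph{Key Pricing}}
\vskip 6pt
\noindent Each bidder $i$ receives a utility-maximizing entry of her menu, which always contains the empty bundle at price $0$. If another bidder has reported a nonstandard valuation, there is no other entry. Otherwise let $\zeta_{-i}$ be the signals of the other bidders, and let $r_g$ be one plus the number of bidders $j<i$ of level $g$. For every $\zeta\in[q]^{I_i}$, with $\omega=(\zeta,\zeta_{-i})$, the menu contains
\begin{itemize}
\item the \emph{free key} $K((0,i),\omega)$ at price $0$;
\item the key $K((g,r_g),\omega)$ at price $\eta a_g$, for every $g\ge1$ with $r_g\le\nu_g$.
\end{itemize}
\end{minipage}}
\vskip 8pt

\begin{theo_sec}\label{thm:keypricing}
With suitable tie-breaking, Key Pricing is a deterministic DSIC-DSIR mechanism. Its revenue is at least $\eta(\gamma-1)L(n-1)$ if $\nu_g\ge n$ for all $g\ge1$, and at least half of this if $\nu_g\ge2n\pi_g$ for all $g\ge1$.
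\end{theo_sec}
\noindent\textbf{Proof.} A bidder's menu does not depend on her report, and it contains the empty bundle. So DSIC and DSIR are immediate, and we need to check that the chosen bundles are disjoint. If some report is nonstandard, at most one bidder is offered any key.

Suppose all reports are standard, and let $\omega^*$ be the label formed by all the signals. A bidder of level $0$ is given the empty bundle. Consider a bidder $i$ of level $\ell\ge1$. Whether $(\zeta,\zeta_{-i})$ hits her type does not depend on $\zeta$. We use Eq.~\ref{eq:keyval}.

If there is a hit, the free key with label $\omega^*$ gives her utility $a_\ell$, the most possible, and she is given that key. If there is no hit, no entry gives her more than $(1-\eta)a_\ell$. This utility is attained by the free key with label $\omega^*$, and also by $K((\ell,r_\ell),\omega^*)$ when $r_\ell\le\nu_\ell$. She is given the latter if it is offered, and the free key otherwise. These rules depend only on her valuation and her menu. All keys handed out have label $\omega^*$ and distinct slots, so they are disjoint by (K1).

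A bidder of level $\ell\ge1$ pays $\eta a_\ell$ if there is no hit and $r_\ell\le\nu_\ell$. Given her level and the other types, a hit has probability at most $nd/q=1/n$. The inequality $r_\ell\le\nu_\ell$ always holds if $\nu_\ell\ge n$. By Markov's inequality, it holds with probability at least $1/2$ if $\nu_\ell\ge2n\pi_\ell$. Since $\sum_\ell\pi_\ell a_\ell=(\gamma-1)L$, summing over the bidders gives both bounds. \qed

\section{Proofs of Theorems \ref{thm:general} and \ref{thm:xos}}

By Theorems \ref{thm:steer} and \ref{thm:keypricing}, it is enough to construct key systems of small width. In each case $\AREV(\F)>0$ by Lemma~\ref{lem:basic}(a).

\subsection{General and Subadditive Valuations}

Let $\nu_g=n$ for all $g$, and order the slots arbitrarily. Create an item $o_\sigma$ for each slot $\sigma$. Create also an item $(\sigma,\sigma',e,\alpha,\beta)$ for all slots $\sigma<\sigma'$, issues $e\in I$, and distinct $\alpha,\beta\in[q]$. Define
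\begin{align*}
K(\sigma,\omega)=\{o_\sigma\}&\cup\{(\sigma,\sigma',e,\omega_e,\beta):\ \sigma'>\sigma,\ e\in I,\ \beta\ne\omega_e\}\\
&\cup\{(\sigma',\sigma,e,\alpha,\omega_e):\ \sigma'<\sigma,\ e\in I,\ \alpha\ne\omega_e\},
\end{align*}
and let $h_{\sigma,\omega}(S)=\one[K(\sigma,\omega)\subseteq S]$.

\begin{lemm}
For every $\eta\in(0,1]$, this is a key system of width at most $a_L$, with at most $n^{13}(L+1)^2$ items.
\end{lemm}
\noindent\textbf{Proof.} For $\sigma<\sigma'$,
\[ K(\sigma,\omega)\cap K(\sigma',\omega')=\{(\sigma,\sigma',e,\omega_e,\omega'_e):\ \omega_e\ne\omega'_e\}, \]
which is empty exactly when $\omega=\omega'$. This gives (K1). All keys have the same size, and each key determines its slot and label. So no key contains another, which gives (K2). Two keys with the same slot share $o_\sigma$. Hence any two keys with different labels intersect, and a family in the definition of width has at most one member. Finally, there are $n(L+1)$ slots, and $|I|q^2=n^{11}$. \qed

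\vskip 6pt
Put $\varepsilon=1/\ln n$ and $\gamma=1+\varepsilon$, and let $L$ be the largest integer with $\gamma^L\le\varepsilon^2n$. Then $L=O(\ln^2n)$, so there are at most $n^{14}$ items when $n$ is large. Also
\[ (\gamma-1)L\ge L\ln\gamma\ge\ln n-2\ln\ln n-\varepsilon . \]
Theorems \ref{thm:steer} and \ref{thm:keypricing} give
\begin{align*}
\AREV(\F)&\le\gamma n+2\gamma\varepsilon n+2L=(1+O(\varepsilon))\,n,\\
\DREV(\F)&\ge\eta\,(n-1)(\ln n-2\ln\ln n-\varepsilon).
\end{align*}
The ratio is at least $\eta(\ln n-2\ln\ln n-O(1))$. Taking $\eta=1$ gives the first claim of Theorem~\ref{thm:general}. For $\eta=1/2$, a type of level $\ell$ values every nonempty bundle between $a_\ell/2$ and $a_\ell$, so its valuation is subadditive. This gives the second claim. \qed

\subsection{XOS Valuations}

Here the functions $h_{\sigma,\omega}$ will be additive. Keys with different labels will overlap only slightly, but the overlaps accumulate when many labels are in use.

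Let $\gamma=2$, $L=\lfloor\log_2n\rfloor\ge16$ and $\eta=1/\sqrt L$. For $g\ge1$ let $\nu_g=\lceil2n/2^g\rceil$, so that $2n\pi_g\le\nu_g\le3n/2^g$. Put $C=4nL$. Since $\sum_{g=0}^L\nu_g2^g\le n+3nL\le C$, we can give the slots disjoint sets $P_\sigma\subseteq[C]$, where $|P_\sigma|=2^g$ if $\sigma$ has grade $g$. The items are all the maps $f:\Omega\to[C]$. Define
\[ K(\sigma,\omega)=\{f:\ f(\omega)\in P_\sigma\},\qquad h_{\sigma,\omega}(S)=\frac{|S\cap K(\sigma,\omega)|}{|K(\sigma,\omega)|}. \]
The function $\one[S\ne\emptyset]$ is a maximum of additive functions, one for each item. So every valuation in Eq.~\ref{eq:val} is XOS.

\begin{lemm}\label{lem:xoswidth}
This is a key system of width at most $12\eta nL+n$.
\end{lemm}
\noindent\textbf{Proof.} Given in Note 2 of the Appendix. \qed

\vskip 6pt
Theorems \ref{thm:steer} and \ref{thm:keypricing} now give
\begin{align*}
\AREV(\F)&\le2n+4\eta(12\eta nL+n)+2L=50n+4\eta n+2L\le52n,\\
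\DREV(\F)&\ge\eta L(n-1)/2=\sqrt L\,(n-1)/2 .
\end{align*}
For $n\ge2^{16}$ the ratio is at least $\sqrt L/105$. This proves Theorem~\ref{thm:xos}. \qed

\section{Proof of Theorem \ref{thm:upper}}

Write $R=\AREV(\F)$. If $R=0$, then all valuations vanish by Lemma~\ref{lem:basic}(a), so assume $R>0$. Fix a BIC-BIR mechanism, with $y_i$, $p_i\ge0$ and $\bar u_i$ as in Section 2.1. Its revenue is $\sum_iE[p_i(v_i)]$.

Let $\delta\in(0,1/2]$ and $T=R/\delta$. Call a valuation $t$ \emph{low} if $t([k])\le T$, and \emph{high} otherwise. Let $\Ev$ be the event that all $n$ valuations are low. Lemma~\ref{lem:basic}(a) and independence give
\begin{equation}\label{eq:rare}
\Pr(\Ev)\ge1-\delta,\qquad\sum_i\Pr\{v_i\text{ high}\}\le-\ln\Pr(\Ev)\le\frac{\delta}{1-\delta}.
\end{equation}

\subsection{General Valuations}

We bound the payments of high bidders and the welfare of low bidders.

\begin{lemm}\label{lem:high}
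$\sum_iE\big[p_i(v_i)\one[v_i\text{ high}]\big]\le4R/(1-\delta)$.
\end{lemm}
\noindent\textbf{Proof.} By Eq.~\ref{eq:rare}, the high valuations with $p_i(v_i)\le2T$ contribute at most $2R/(1-\delta)$. For the others we keep only the expensive entries of the interim menus and halve their prices. Consider the fee system whose outcomes are the empty allocation and the pairs $(i,t)$ with $t\in\T_i$ and $p_i(t)>2T$. In outcome $(i,t)$, bidder $i$ receives a bundle drawn from $y_i(t)$ at fee $p_i(t)$, while the others receive nothing and have no fee.

Run $M_{1/2}$, and suppose that $p_i(v_i)>2T$ and all other bidders are low. Every outcome serving another bidder has a negative objective value, while $(i,v_i)$ has a positive one. So the chosen outcome is some $(i,t)$ with
\[ v_i(y_i(t))-p_i(t)/2\ \ge\ v_i(y_i(v_i))-p_i(v_i)/2 . \]
Property P1 gives $v_i(y_i(v_i))-p_i(v_i)\ge v_i(y_i(t))-p_i(t)$. Adding the two inequalities, we get $p_i(t)\ge p_i(v_i)$. By Lemma~\ref{lem:fee}(a), bidder $i$ pays at least $p_i(v_i)/2$. The other bidders are all low with probability at least $1-\delta$, independently of $v_i$. Hence
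\[ R\ge\frac{1-\delta}{2}\sum_iE\big[p_i(v_i)\one[p_i(v_i)>2T]\big], \]
and the lemma follows. \qed

\begin{lemm}\label{lem:low}
Let $\Wel=\sum_iE\big[v_i(y_i(v_i))\one[v_i\text{ low}]\big]$. Then
$\Wel\le R+R\ln(m/\delta)/(1-\delta)$.
\end{lemm}
\noindent\textbf{Proof.} Let $\OPT(v)$ be the maximum welfare at $v$. Obtain $\tilde v$ from $v$ by replacing each high $v_i$ with a fresh sample from $\F_i$ conditioned on being low. Then $\tilde v$ has the distribution $\F$ conditioned on $\Ev$. In any allocation, the low bidders of $v$ have total value at most $\OPT(\tilde v)$. So $\Wel\le E[\OPT(v)\mid\Ev]$.

Consider the fee system of all allocations, with $c_i(A)=\one[A_i\ne\emptyset]$. At most $m$ bundles are nonempty, so $W_{R/m}(v)\ge\OPT(v)-R$. On $\Ev$ we have $W_T(v)=0$. Lemma~\ref{lem:fee}(b) gives
\[ \Pr(\Ev)\big(E[\OPT(v)\mid\Ev]-R\big)\le E[W_{R/m}(v)-W_T(v)]\le R\ln(m/\delta). \]
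Now apply Eq.~\ref{eq:rare}. \qed

\vskip 6pt
By Property P1, the low bidders pay at most $\Wel$ in total. The two lemmas therefore give
\[ \BAY(\F)\le R\Big(1+\frac{4+\ln(m/\delta)}{1-\delta}\Big). \]
Put $z=\ln m$ and $\delta=1/(z+2)$. Then $1/(1-\delta)=1+1/(z+1)$, and $4+z+\ln(z+2)\le5(z+1)$. So the factor in parentheses is at most $z+\ln(z+2)+10$. This proves part (a). \qed

\subsection{XOS Valuations}

Take $\delta=1/2$, and let $P=\sum_iE\big[p_i(v_i)\one[v_i\text{ low}]\big]$, so that $P\le\Wel$. We improve on this inequality by running all the interim menus at once, at a reduced rate.

\begin{lemm}\label{lem:xoslow}
If all valuations are XOS, then $P^2\le64\ln2\cdot R\cdot\Wel$.
\end{lemm}
\noindent\textbf{Proof.} Assume $P>0$, and put $\kappa=P/(8\Wel)\le1$. The outcomes of our fee system are the vectors $(t_1,\dots,t_n)$ with $t_i\in\T_i\cup\{\bot\}$. Independently, each bidder with $t_i\ne\bot$ gets a tentative bundle $B_i$, which with probability $\kappa$ is drawn from $y_i(t_i)$ and otherwise is empty. Her fee is $\kappa p_i(t_i)$. A bidder with $t_i=\bot$ has $B_i=\emptyset$ and no fee. Bidder $i$ receives the set $A_i$ of items that lie in $B_i$ and in no other tentative bundle. Changing $t_i$ to $\bot$ removes bidder $i$ in the required sense.

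By monotonicity and Property P1, $W_1(v)\le\kappa\sum_i\bar u_i(v_i)$. Now consider the outcome with $t_i=v_i$ for all $i$, and let $\Lambda_i(v)\ge0$ be the expectation of $v_i(B_i)-v_i(A_i)$ in it. Evaluating the objective of $M_{1/2}$ at this outcome, we obtain
\begin{equation}\label{eq:xosdiff}
W_{1/2}(v)-W_1(v)\ge\sum_i\Big(\frac\kappa2\,p_i(v_i)-\Lambda_i(v)\Big).
\end{equation}
Given $v_i$ and $B_i$, choose an additive valuation that is at most $v_i$ and equals it at $B_i$. Over $v_{-i}$ and the other draws, each item lies in another tentative bundle with probability at most $\kappa$, by Property P2. So the expected loss is at most $\kappa v_i(B_i)$, and $E[\Lambda_i(v)\mid v_i]\le\kappa^2v_i(y_i(v_i))$.

Multiply Eq.~\ref{eq:xosdiff} by the indicator of $\Ev$ and take expectations. The bidders other than $i$ are all low with probability at least $1/2$, and $\Ev$ implies that $v_i$ is low. By Lemma~\ref{lem:fee}(b),
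\[ R\ln2\ \ge\ \frac{\kappa P}{4}-\kappa^2\,\Wel\ =\ \frac{P^2}{64\,\Wel}. \]
This proves the lemma. \qed

\vskip 6pt
Lemma~\ref{lem:low} gives $\Wel\le R(1+2\ln2m)$, and $\ln2\cdot(1+2\ln2m)\le2(1+\ln m)$. Hence $P\le12R\sqrt{1+\ln m}$. The high bidders contribute at most $8R$ by Lemma~\ref{lem:high}. This proves part (b) and completes the proof of Theorem~\ref{thm:upper}. \qed

\section{Additive Bidders}

We prove Theorem~\ref{thm:additive}. Again write $R=\AREV(\F)$, and fix a BIC-BIR mechanism with $p_i\ge0$. For additive bidders, conflicts between the interim menus can be resolved item by item in favor of the highest bid.

The outcomes of our fee system are the pairs $(t,\varphi)$, where $t_i\in\T_i\cup\{\bot\}$ and $\varphi:[k]\to[n]$. Independently for each $j$, item $j$ goes to bidder $i=\varphi(j)$ with probability $y_i^j(t_i)$, and otherwise stays unsold. The fee of bidder $i$ is $p_i(t_i)$. We set $y_i^j(\bot)=p_i(\bot)=0$, so changing $t_i$ to $\bot$ removes bidder $i$.

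For a profile $v$, let $\varphi_v(j)$ be a bidder with the largest value for item $j$, and define
\[ \Lambda(v)=\sum_j\ \sum_{i\ne\varphi_v(j)}v_i^j\,y_i^j(v_i). \]
The following estimate is essentially Lemma 8.2 of Yao \cite{Yao15}. We include its short proof.

\begin{lemm}\label{lem:top}
$E[\Lambda(v)]\le R$.
\end{lemm}
\noindent\textbf{Proof.} If $i\ne\varphi_v(j)$, then another bidder values item $j$ at $v_i^j$ or more. The bidders are independent, so with $r_j$ as in Lemma~\ref{lem:basic}(b),
\[ v_i^j\cdot\Pr\{i\ne\varphi_v(j)\mid v_i\}\le r_j . \]
Hence $E[\Lambda(v)]\le\sum_jr_j\sum_iE[y_i^j(v_i)]\le\sum_jr_j\le R$, by Property P2 and Lemma~\ref{lem:basic}(b). \qed

\vskip 6pt
In outcome $(t,\varphi)$, bidder $i$'s value is at most $\sum_jv_i^jy_i^j(t_i)$. So Property P1 gives $W_1(v)\le\sum_i\bar u_i(v_i)$. On the other hand, the outcome $(v,\varphi_v)$ shows that
\[ W_{1/3}(v)\ge\sum_i\Big(v_i(y_i(v_i))-\frac13p_i(v_i)\Big)-\Lambda(v)=\sum_i\Big(\bar u_i(v_i)+\frac23p_i(v_i)\Big)-\Lambda(v). \]
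Subtract, take expectations, and apply Lemmas \ref{lem:fee}(b) and \ref{lem:top}:
\[ \frac23\sum_iE[p_i(v_i)]\le R\ln3+R . \]
Since $\frac32(1+\ln3)<3.15$, this proves Theorem~\ref{thm:additive}. \qed

\section*{Appendix}

\noindent\textbf{Note 1: The Estimate in Lemma \ref{lem:Z}}
\vskip 5pt

Fix one group of regular bidders with a common label. For $i$ in the group, $N_i$ is the sum of $d_j$ over the members who follow $i$. So the sets $\{N_i,N_i+1,\dots,N_i+d_i-1\}$ are disjoint sets of nonnegative integers. If $t$ lies in the set of bidder $i$, then $N_i\ge\max\{0,t-d+1\}$, because $d_i\le d$. Therefore
\[ \sum_id_i\Big(1-\frac1d\Big)^{N_i}\le\sum_{t\ge0}\Big(1-\frac1d\Big)^{\max\{0,\,t-d+1\}}=(d-1)+d\le2d . \]
\qed

\vskip 8pt
\noindent\textbf{Note 2: Proof of Lemma \ref{lem:xoswidth}}
\vskip 5pt

Put the uniform measure on the items. A key of grade $g$ has measure $2^g/C$, which is at most $\mu_*=1/(4L)$. Keys with pairwise distinct labels are mutually independent events.

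Condition (K1) holds because the sets $P_\sigma$ are disjoint. For (K2), let $(\sigma',\omega')\ne(\sigma,\omega)$. If $\omega'=\omega$, then $h_{\sigma',\omega'}(K(\sigma,\omega))=0$. Otherwise, by independence, it equals the measure of $K(\sigma,\omega)$, which is at most $\mu_*\le1-\eta$.

Take a nonempty family as in the definition of width. Let $\mu_1,\dots,\mu_r$ be the measures of its keys, and let $\mu=\sum_t\mu_t$. The bundles $B_t$ are disjoint, and each holds more than a $1-\eta$ fraction of its key. So the union of the keys has measure at least $(1-\eta)\mu$.

Suppose first that $\mu\le1$. Let $e_2$ and $e_3$ be the second and third elementary symmetric polynomials in the $\mu_t$. Then $e_3\le e_2\mu/3\le e_2/3$ and $e_2\ge\mu(\mu-\mu_*)/2$. By independence and Bonferroni's inequality, the union has measure at most
\[ \mu-e_2+e_3\le\mu-\mu(\mu-\mu_*)/3 . \]
Comparing the two bounds gives $\mu\le3\eta+\mu_*$.

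If $\mu>1$, then some subfamily has total measure in $(1-\mu_*,1]$. Applying the last inequality to it gives $1<3\eta+2\mu_*$, which is false for $L\ge16$. Hence $\mu\le3\eta+\mu_*$ always holds, and
\[ \sum_ta_{g_t}=C\mu\le4nL\,(3\eta+\mu_*)=12\eta nL+n . \]
\qed

\end{document}
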